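\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Pointwise Taut Manifolds and Rank One Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terng and Thorbergsson conjectured that a closed pointwise taut manifold with the homotopy type of a compact symmetric space is symmetric. For tori this is the Hopf conjecture, and for rank one spaces it is the Blaschke conjecture. We treat products of the two kinds, where the conclusion must be read as local symmetry. We prove the conjecture for the product of any projective space with any torus, and for $\Sph^d\times T^k$ when $k$ is below a bound which grows exponentially with $d$.

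The main step is a splitting theorem with no assumption on the fundamental group or the curvature. If the universal cover of a closed pointwise taut manifold has the homotopy type of a rank one symmetric space, then (with the same restriction for spheres) it is the Riemannian product of that space and a manifold without conjugate points.
\end{abstract}

\maketitle

Morse theory gives a lower bound for the number of geodesics of each index joining two generic points of a complete Riemannian manifold. The manifold is called \emph{pointwise taut} if this bound is always attained, i.e., if for any two points which are not conjugate along any geodesic, the energy is a perfect Morse function on the space of paths joining them. The notion is due to Terng and Thorbergsson \cite{TT} (cf.\ also \cite{GH}), and the name to Leitschkis \cite{Le}.

There are two classical sources of examples. Symmetric spaces are pointwise taut by the work of Bott and Samelson \cite{BS}. So are manifolds without conjugate points, since all their geodesics have index zero. The following was proposed in \cite{TT}; see also the introduction of \cite{Wi}.

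\begin{conjecture}
A closed pointwise taut manifold which is homotopy equivalent to a compact symmetric space is symmetric.
\end{conjecture}

Two cases are well known problems in their own right. A torus is pointwise taut exactly when it has no conjugate points, so here the statement is the Hopf conjecture, proved by Burago and Ivanov \cite{BI}. For rank one symmetric spaces it is shown in \cite{TT} to be equivalent to the Blaschke conjecture. The latter was settled for spheres and real projective spaces by Green, Berger, Kazdan, Weinstein and Yang (see \cite{Be}), and in general in the recent preprint \cite{OA}. Low dimensions are studied in \cite{Le}, and left invariant metrics in low rank in \cite{PQ}.

We consider the case where a rank one factor and a flat factor are both present. Nothing in the hypothesis provides a splitting of the metric, or even a distinguished distribution, and our task is to produce one.

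To state the results, let $\kappa(d)$ be the least positive dimension of a Euclidean space carrying $d+1$ anticommuting symmetric involutions. Thus (cf.\ \cite{FKM})
\[
\kappa(2),\dots,\kappa(9)=4,\,8,\,8,\,16,\,16,\,16,\,16,\,32,\qquad \kappa(d+8)=16\,\kappa(d).
\]
Rank one spaces have dimension at least two, and projective lines count as spheres.

\begin{main}\label{A}
Let $M$ be a closed pointwise taut manifold whose universal cover $X$ is homotopy equivalent to a simply connected compact rank one symmetric space $P$. If $P=\Sph^d$, assume that $\dim M-d<\kappa(d)$. Then $X$ is isometric to a product $P\times F$, where $P$ carries a symmetric metric and $F$ has no conjugate points.
\end{main}

Conversely, every such product is pointwise taut. Together with \cite{BI} our arguments give:

\begin{main}\label{B}
Let $M$ be a closed pointwise taut manifold with a finite cover homotopy equivalent to $P\times T^k$, where $P$ is a compact rank one symmetric space. If $P=\Sph^d$, assume that $k<\kappa(d)$. Then $M$ is locally symmetric.
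\end{main}

There is no condition on $k$ for real, complex and quaternionic projective spaces or the Cayley plane, and $k\le 3$ is always allowed. The word ``locally'' cannot be removed from Theorem \ref{B}, so the conjecture has to be read in this way when a flat factor is present. Also, Theorem \ref{A} fails if $M$ is only assumed to be complete. See Example \ref{examples} for both points.

We do not know whether the restriction for spheres is necessary, and we do not address factors of compact type and higher rank. For spheres beyond the stated range we obtain the following normal form, which explains where $\kappa(d)$ comes from.

\begin{main}\label{C}
Let $M$ be a closed pointwise taut manifold whose universal cover $X$ is homotopy equivalent to $\Sph^d$, $d\ge2$. Then, up to scale, $X$ is isometric to $\Sph^d\times F$ with a metric of the form
\[
g_{\Sph^d}+h\big((\mathrm{Id}+C(b))^{-1}\,\cdot\,,\,\cdot\,\big),\qquad b\in\Sph^d\subset\R^{d+1}.
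\]
Here $h$ is a metric on $F$, the field $C(b)$ of $h$-symmetric endomorphisms of $TF$ is linear in $b$, and $C(b)^2$ is independent of the unit vector $b$.
\end{main}

We outline the proof. The first step is topological. We show that every critical manifold of the energy on a path space of $X$ is a point or a round sphere, so that the multiplicities of conjugate points follow the same pattern as in $P$. Next we study geodesic loops. Reversal of loops, a doubling property of their indices and the compactness of $M$ imply that the shortest loops are closed geodesics of a common length. Their tangent vectors form a distribution $\Hor$ of rank $\dim P$. Bott's iteration formula shows that $\Hor^\perp$ is integrable, and this leads to a Riemannian submersion from $X$ onto a Blaschke manifold. Finally, tautness is used to second order in the direction of the fibers. It yields a metric on the fibers which is preserved by holonomy, and integral geometry on two-spheres then gives the splitting.

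The Blaschke theorem of \cite{OA} is used once, to identify the base of the submersion. This is unavoidable, as it is the case $k=0$ of Theorem \ref{B}. For spheres and real projective spaces the classical result suffices.

The paper has six sections. Section \ref{prel} collects the Morse theory we need, and Section \ref{crit} determines the critical manifolds. The distribution $\Hor$ is constructed in Section \ref{loops} and the submersion in Section \ref{base}. In Section \ref{hol} we prove that its holonomy is trivial. The three theorems are derived in Section \ref{split}.

\section{Preliminaries}\label{prel}

Critical manifolds are understood to be connected, and perfect means perfect over $\Z_2$ unless stated otherwise. We write $\Omega_{pq}$ for the space of paths from $p$ to $q$, and replace its sublevels by the usual manifolds of broken geodesics when convenient. We use the following facts.

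\begin{itemize}
\item A complete manifold is pointwise taut, with respect to some field, if and only if the energy is a Morse--Bott function on every $\Omega_{pq}$. In that case it is pointwise taut over $\Z_2$ (\cite{TT} and \cite[Theorems A and B]{Wi}). In particular, the property passes to and from Riemannian covers, and to factors of products.
\item A compact submanifold of a round sphere in Euclidean space is \emph{taut} if all its nondegenerate height functions are perfect. In that case every height function is a perfect Morse--Bott function with taut critical manifolds \cite{Oz}.
\item A taut submanifold of a round sphere which has the $\Z_2$-homology of a sphere is itself a round sphere. Indeed, by \cite{CL} it is a convex hypersurface of an affine subspace.
\end{itemize}

Let $f_\lambda$ be a smooth family of Morse--Bott functions with compact sublevels, and let $\Delta$ be a critical manifold of $f_0$. For small $\lambda$, the restriction of $f_\lambda$ to each small normal disc of $\Delta$ has a unique critical point. Its value defines the \emph{reduced function} on $\Delta$. The critical points of the reduced function correspond to those of $f_\lambda$ near $\Delta$, with the same nullity and with the index lowered by $\ind\Delta$. Its $\lambda$-derivative at $0$ is the restriction of $\partial_\lambda f$ to $\Delta$.

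\begin{lem}[Reduction]\label{reduction}
If all $f_\lambda$ are perfect, then so are the reduced functions.
\end{lem}

\begin{proof}
Choose regular values $a<b$ of $f_0$ enclosing only the critical value $f_0(\Delta)$. The sum of the total Betti numbers of the critical manifolds of $f_\lambda$ between these levels is $\dim H_*(\{f_\lambda\le b\},\{f_\lambda\le a\};\Z_2)$, which is locally constant in $\lambda$. By the Morse inequalities, the reduced function on each critical manifold of $f_0$ contributes at least the total Betti number of that manifold. Hence equality holds for each of them.
\end{proof}

\begin{lem}[Constancy]\label{constancy}
Let $f_\lambda$ be a smooth family of perfect Morse--Bott functions on a round sphere $\Sph^e$, $e\ge1$, with $f_0$ constant. Suppose that, modulo constants, every linear function is a $\lambda$-derivative of $f$ at $0$. Then near $0$ the set of $\lambda$ with $f_\lambda$ constant is a submanifold of codimension $e+1$. It is transversal to every subspace of parameters which already yields all linear functions.
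\end{lem}

\begin{proof}
A perfect Morse--Bott function on a sphere is either constant or has just two critical points, a nondegenerate minimum and maximum. So $f_\lambda$ is constant if and only if its differential and its Laplacian vanish at one fixed point. These $e+1$ equations are independent on linear functions.
\end{proof}

\emph{From now on $M$ is a closed pointwise taut $n$-manifold whose universal cover $X$ is homotopy equivalent to a simply connected rank one space $P$ of dimension $d$.} Put $k=n-d$. Let $m$ be the multiplicity of first conjugate points in $P$, so $m=d-1$ for the sphere and $m\in\{1,3,7\}$ otherwise, and put $\mu=m+d-1$. The integral cohomology of $\Omega_{pq}\simeq\Omega P$ is free, with one generator $a_j$ in each of the degrees
\[
i_{2t}=t\mu,\qquad i_{2t+1}=t\mu+m,\qquad t\ge0 .
\]
The gaps $e_j=i_j-i_{j-1}$ are alternately $m$ and $d-1$. If $m$ is even, then $P$ is an odd dimensional sphere and the ring is a divided power algebra on $a_1$. If $m$ is odd, then so is $d-1$, and the ring is the tensor product of an exterior algebra on $a_1$ and a divided power algebra on $a_2$. Thus
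\begin{equation}\label{ring}
\begin{aligned}
a_1a_j&=(j+1)\,a_{j+1} && (m \text{ even}),\\
a_1a_{2t}=a_{2t+1},\quad a_2a_j&=(\lfloor j/2\rfloor+1)\,a_{j+2} && (m\text{ odd}).
\end{aligned}
\end{equation}
Write $j\preceq l$ if a nonzero multiple of $a_l$ is divisible by $a_j$.

\begin{prop}[Labels]\label{labels}
Let $p,q\in X$. The critical manifolds $\Delta\subset\Omega_{pq}$ can be labeled by finite sets $I(\Delta)$, which partition $\{0,1,2,\dots\}$, so that the following hold.
\begin{enumerate}
\item $\Delta$ is orientable, and $H^*(\Delta;\Z)$ is free with a basis $g_j$, $j\in I(\Delta)$, where $\deg g_j=i_j-\ind\Delta$. If $za_j=c\,a_l$ with $j,l\in I(\Delta)$, then $z|_\Delta\cdot g_j=c\,g_l$.
\item $I(\Delta)$ is convex for the order $\preceq$.
\item Let $\Delta_j(p,q)$ be the critical manifold whose label contains $j$, and $u_j(p,q)$ the length of its geodesics. Then $u_j$ is $1$-Lipschitz in each variable. For $(p',q')$ near $(p,q)$, the manifold $\Delta_j(p',q')$ lies near $\Delta_j(p,q)$, and its label is contained in that of $\Delta_j(p,q)$.
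\item If its geodesics are nonconstant, $\Delta$ is tautly embedded in the unit sphere of $T_qX$ by their terminal directions.
\end{enumerate}
\end{prop}

\begin{proof}
For generic $(p,q)$ there is exactly one geodesic of each index $i_j$ and no other. So the energy is perfect over every field, and the integral cohomology of a sublevel is the quotient of $H^*(\Omega_{pq})$ by the span of some of the $a_j$. The same holds for all $(p,q)$, because a sublevel at a regular value is stable under small changes of $(p,q)$. Let $u_j$ be the length at which $a_j$ first becomes nonzero. It is a minimax value, and is $1$-Lipschitz by concatenation with short paths.

The relative cohomology across a critical level is therefore a subquotient of $H^*(\Omega_{pq})$, with basis the $a_j$ for which $u_j$ is that level. As a module over $H^*(\Omega_{pq})$, it is also the direct sum of the cohomologies of the Thom spaces of the negative bundles. This defines the labels. Since each summand is free, its lowest and highest classes mod $2$ lift to $\Z$. So the negative bundle and $\Delta$ are orientable, and (1) follows from the Thom isomorphism. If $j\preceq l$, then $u_j\le u_l$, with equality only if $j$ and $l$ belong to the same summand. This gives (2). The rest of (3) follows from Lemma \ref{reduction}.

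For (4), let $S_{q'}$ be the square root of the reduced energy on $\Delta$ for the endpoints $(p,q')$. By the first variation formula, for $\xi\in T_qX$,
\begin{equation}\label{blowup}
f_{\epsilon,\xi}=\epsilon^{-1}\big(S_{\exp(\epsilon\xi)}-S_q\big)
\end{equation}
extends smoothly to $\epsilon=0$, where it is the height function $\langle\xi,\cdot\rangle$ of the terminal direction. For $\epsilon\ne0$ it is perfect, so nondegenerate height functions are perfect.
\end{proof}

\section{Critical Manifolds and Multiplicities}\label{crit}

Fix $p\in X$. Put $N_0(p)=\{p\}$, and for $j\ge1$ let
\[
N_j(p)=\{q\in X:\Delta_{j-1}(p,q)=\Delta_j(p,q)\}.
\]
The purpose of this section is to prove the following.

\begin{thm}[Spheres]\label{spheres}
Every critical manifold of positive dimension has a label $\{j-1,j\}$, and its terminal directions form a round sphere of dimension $e_j$. For $j\ge1$, the set $N_j(p)$ is a nonempty closed submanifold of codimension $e_j+1$. Its normal space at $q$ is parallel to the affine hull of this sphere, and $\Delta_j(p,q)$ depends smoothly on $q\in N_j(p)$.
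\end{thm}

In particular, the $j$-th conjugate point along any geodesic from $p$, counted without multiplicity, lies in $N_j(p)$ and has multiplicity $e_j$. We begin with what can be seen from the cohomology ring.

\begin{lem}[Two Types]\label{types}
A critical manifold $\Delta$ of positive dimension is a homology sphere, unless $m$ is odd and $I(\Delta)=\{2t,2t+1,2t+2,2t+3\}$. If $m$ is even, its label consists of two consecutive numbers.
\end{lem}

\begin{proof}
Let $j$ and $l$ be the least and the greatest element of $I=I(\Delta)$, so that $g_j=\pm1$. If $m$ is even, $I$ is an interval. By \eqref{ring} we have $a_1|_\Delta=\pm(j+1)g_{j+1}$ and $a_1g_{l-1}=l\,g_l$. Poincar\'e duality gives $g_{j+1}g_{l-1}=\pm g_l$, hence $l=j+1$.

Let $m$ be odd. By Poincar\'e duality, $j+2\in I$ if and only if $l-2\in I$. If neither holds, convexity shows that $I$ has no further element of the parity of $j$ or of $l$, so $I=\{j,l\}$. If both hold, the computation above with $a_2$ in place of $a_1$ gives $\lfloor l/2\rfloor=\lfloor j/2\rfloor+1$. So $I$ is contained in a set $\{2t,\dots,2t+3\}$. If it had three elements, $\Delta$ would have even dimension, necessarily $\mu$, and middle cohomology of rank one in the odd degree $m$ or $d-1$. This is impossible.
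\end{proof}

We call $\Delta$ \emph{exceptional} if its label has four elements. To exclude this we need a fact about taut submanifolds. Its proof is a parity argument of the kind used by M\"unzner \cite{Mu} and by Grove and Halperin \cite{GH}.

\begin{lem}[Face]\label{face}
Let $0<m<\mu$ with $m$ odd and $\mu$ even. Let $\Delta$ be a taut submanifold of a round sphere with torsion free homology and Poincar\'e polynomial $(1+t^m)(1+t^\mu)$. Then some height function attains its minimum on a round $\mu$-sphere.
\end{lem}

\begin{proof}
We may assume that $\Delta$ lies in the unit sphere of $\R^r$ and in no affine hyperplane. The minimum set of a nonconstant height function is a taut submanifold onto whose $\Z_2$-cohomology that of $\Delta$ surjects. The class of degree $m$ has square zero. By Poincar\'e duality the minimum set is therefore a point, a round $m$-sphere or a round $\mu$-sphere. Suppose the last case does not occur.

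Let $K$ be the set of pairs $(v,\xi)\in\Delta\times\Sph^{r-1}$ such that $\langle\xi,\cdot\rangle$ is minimal at $v$. By perfectness this means that $\xi$ is normal at $v$ and the Hessian is nonnegative. Let $Y\subset K$ be the set where the Hessian is degenerate. For each unit normal $\zeta$ of $\Delta$ in $\Sph^{r-1}$ at $v$, the Hessian for $\zeta-sv$ is nonnegative on a half line of values $s$, and degenerate only at its end. So $K$ is a disc bundle over $\Delta$, whose boundary $Y$ is the unit normal bundle of $\Delta$ in $\Sph^{r-1}$. Its fiber is $\Sph^{m'}$, where $m'=r-2-m-\mu\ge0$.

The map $K\to\Sph^{r-1}$ is onto, and injective off $Y$. By Lemmas \ref{reduction} and \ref{constancy}, the image $\Sigma$ of $Y$ is a closed submanifold of codimension $m+1$, and $Y\to\Sigma$ is an $\Sph^m$-bundle. Thus $\Sph^{r-1}$ is homotopy equivalent to the double mapping cylinder of $\Delta\leftarrow Y\to\Sigma$. Both projections are then injective in cohomology, and
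\begin{equation}\label{MV}
H^i(Y)=H^i(\Delta)\oplus H^i(\Sigma),\qquad 0<i<r-2 .
\end{equation}
The Gysin and Mayer--Vietoris sequences give, for the Poincar\'e polynomials mod $2$,
\[
P_Y=(1+t^{m'})P_\Delta=(1+t^m)P_\Sigma=P_\Delta+P_\Sigma-1+t^{r-2}.
\]
Hence $P_\Sigma=(1+t^{m'})(1+t^\mu)$ and $m+m'=\mu$. In particular $\Sigma$ is connected and $\dim Y=2\mu$.

The manifolds $\Delta$ and $Y$ are orientable. So is $\Sigma$, by Alexander duality, since its complement is homotopy equivalent to $\Delta$ and $H_m(\Delta;\Q)\ne0$. Therefore the above holds over $\Q$ as well. Choose generators $x,g$ of $H^m(\Delta),H^\mu(\Delta)$ and $x',g'$ of $H^{m'}(\Sigma),H^\mu(\Sigma)$. By \eqref{MV} and the Gysin sequences, $H^*(Y;\Q)$ is free over $H^*(\Delta)$ on $1,x'$, and free over $H^*(\Sigma)$ on $1,x$. So $xx'=\alpha g+\beta g'$ with $\alpha\beta\ne0$. Now $x^2=g^2=g'^2=0$, and squaring gives $gg'=0$. Thus the intersection form of $Y$ vanishes, a contradiction.
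\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
We drop $p$ from the notation, regard critical manifolds as subsets of $T_pX$, and use $\Z_2$ coefficients. We prove by induction on $j$:
\begin{itemize}
\item every label whose least element is less than $j$ is a single number or two consecutive numbers;
\item $H_i(N_j)=0$ for $i\ge d$.
\end{itemize}
For $j=0$ there is nothing to prove. Assume the claims for $j$. Let $Z$ be the set of $q$ for which $\Delta_j(q)$ has index $i_j$ and positive dimension. It is closed by Proposition \ref{labels}(3) and the first claim, and disjoint from $N_j$.

For $q\notin Z$ and $v\in\Delta_j(q)$, let $\tau(v)\le1$ be the time of the $i_j$-th conjugate point along $t\mapsto\exp(tv)$, counted with multiplicity ($\tau=0$ if $j=0$). It is continuous in $v$, and equal to $1$ if $q\in N_j$. If $q\notin N_j$, then $v$ is unique, $\exp(\tau v)\in N_j$, and $\exp(tv)\notin Z$ for $\tau\le t\le1$. Shrinking $v$ to $\tau v$ therefore defines a deformation retraction of $X-Z$ onto $N_j$; it is continuous by Proposition \ref{labels}(3). Hence $N_j\neq\emptyset$, and
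\begin{equation}\label{vanish}
H_i(X,X-Z)=0\qquad\text{for } i>d .
\end{equation}

Let $Z_l\subset Z$ be the set where the label is $\{j,l\}$, and $Z'\subset Z$ the closed set where $\Delta_j(q)$ is exceptional. Each $Z_l$ is open in $Z$. Along $Z_l$ the critical manifold is a round sphere of dimension $e=i_l-i_j$. By \eqref{blowup} and Lemma \ref{constancy}, $Z_l$ is a submanifold of codimension $e+1$, with the normal space and the smooth dependence asserted in the theorem.

Near $q\in Z'$, the set $Z'$ is given by the condition that $S_{q'}$ be constant. Choose an affine basis of the hull of $\Delta_j(q)\subset T_qX$ consisting of points of $\Delta_j(q)$, and equate the values of $S_{q'}$ there. These equations are independent. As $\Delta_j(q)$ lies in a sphere and is not itself a sphere, there are at least $m+\mu+2$ of them. So
\begin{equation}\label{small}
\dim Z'\le n-\mu-3 .
\end{equation}

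Suppose that $Z_l\ne\emptyset$ for some $l\ge j+2$, so that $e\ge\mu\ge d$. The set $W=Z_l\cup Z'$ is closed. If $Z'\ne\emptyset$, then $j$ is even, and convexity forces $l=j+2$ and $e=\mu$. In any case, duality and \eqref{small} give
\[
H_{e+1}(X,X-W)\cong H_c^{n-e-1}(W)\cong H_c^{n-e-1}(Z_l),
\]
and a small normal disc of $Z_l$ represents a nonzero element. But this element comes from $H_{e+1}(X,X-Z)$, contradicting \eqref{vanish}.

Suppose next that $q\in Z'$. By Lemma \ref{face}, some height function $f_{0,\xi_0}$ on $\Delta_j(q)$ has a round $\mu$-sphere as its minimum set. Reduce the family \eqref{blowup} to this sphere. Varying $\xi$ yields all linear functions. So by Lemma \ref{constancy}, for small $\epsilon>0$ there is a $\xi$ near $\xi_0$ for which the reduced function is constant. Then $\exp(\epsilon\xi)\in Z_{j+2}$, which we have just excluded.

Thus $Z=Z_{j+1}=N_{j+1}$. By the Thom isomorphism and \eqref{vanish}, its homology vanishes in degrees at least $d$. This completes the induction.
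\end{proof}

\section{Loops and Closed Geodesics}\label{loops}

Reversal of paths acts on $\Omega_{pp}$ and preserves indices. Hence it preserves each critical manifold. It fixes no nonconstant geodesic, so the constant path is the only isolated critical point. By Theorem \ref{spheres}, the remaining labels are $\{1,2\},\{3,4\},\dots$. We write
\[
L_j(p)=\Delta_{2j}(p,p),\qquad \ell_j(p)=u_{2j}(p,p),\qquad j\ge1 .
\]
Each $L_j(p)$ is a sphere of dimension $d-1$ and index $(j-1)\mu+m$. Since the dimension does not depend on $p$, the reduced functions along the diagonal are constant. So $L_j(p)$ and $\ell_j(p)$ depend smoothly on $p$.

\begin{lem}[Doubling]\label{doubling}
Let $q$ be a minimum point of $u_j(p,\cdot)$ on $N_j(p)$. Then every geodesic in $\Delta_j(p,q)$, continued to twice its length, is a loop in $L_j(p)$. In particular, $L_j(p)$ contains a loop whose midpoint is its $j$-th conjugate point, and the minimum is $\ell_j(p)/2$.
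\end{lem}

\begin{proof}
The minimum exists since $u_j\ge\dist$. The gradient of $u_j$ on $N_j(p)$ is the tangential part of the terminal direction of any geodesic in $\Delta_j$. So at $q$ the terminal directions fill the unit sphere of the normal space. Hence each of these geodesics continues as the reverse of another one, and we obtain a loop $c$.

Consider the loops whose midpoint lies in $N_j(p)$. They form a submanifold of codimension $e_j+1$, fibered over $N_j(p)$. On the fiber over $q'$, the energy has the nondegenerate critical manifold $\Delta_j\times\Delta_j$, of index $2i_{j-1}$ and value $4u_j(p,q')^2$. This value is minimal at $q$. So the restricted energy has index $2i_{j-1}$ at $c$. Since $2i_{j-1}+e_j=i_{2j-1}$, we get
\[
i_{2j-1}-e_j\le\ind c\le i_{2j-1}+1 .
\]
The indices of nonconstant loops are congruent modulo $\mu$, and $\mu>e_j\ge1$. Hence $c\in L_j(p)$.
\end{proof}

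The comparison of maximum and minimum in the next proof is modeled on the familiar argument for displacement functions of manifolds without conjugate points, cf.\ \cite{CS}.

\begin{thm}[Closed Geodesics]\label{closed}
There are a number $\ell>0$ and a smooth distribution $\Hor$ of rank $d$ on $X$, invariant under all isometries, such that:
\begin{enumerate}
\item A unit speed geodesic $\gamma$ which is tangent to $\Hor$ at one point remains so, and is closed with period $\ell$. The $\nu$-fold iterates of these geodesics through $p$ form $L_\nu(p)$.
\item The first conjugate point along $\gamma$ is $q=\gamma(\ell/2)$, and all geodesics in $\Delta_1(\gamma(0),q)$ are tangent to $\Hor$.
\item The injectivity radius at every point is $\ell/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p$ be a critical point of $\ell_1$. By the first variation formula, all loops in $L_1(p)$ close smoothly. Their $\nu$-fold iterates form a $(d-1)$-sphere of geodesic loops, hence all of some $L_{\varphi(\nu)}(p)$. The endpoint of each is its $2\varphi(\nu)$-th conjugate point. In particular, $\varphi$ is strictly increasing.

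Consequently the midpoint of \emph{every} loop in $L_{\varphi(2\nu)}(p)$ is its $2\varphi(\nu)$-th conjugate point. By Lemma \ref{doubling}, $\varphi(2\nu)=2\varphi(\nu)$. Since $\varphi(1)=1$, it follows that $\varphi(\nu)=\nu$ for all $\nu$, i.e., $\ell_\nu(p)=\nu\ell_1(p)$.

If $p$ and $p'$ are two critical points, then $\nu|\ell_1(p)-\ell_1(p')|\le2\dist(p,p')$ for all $\nu$, so the critical values agree. But $\ell_1$ descends to the closed manifold $M$, where it has a maximum and a minimum. So $\ell_1$ is a constant $\ell$, and the above applies to every point.

The directions of $L_1(p)$ form a round sphere invariant under $v\mapsto-v$, hence the unit sphere of a subspace $\Hor_p$. A closed geodesic of length $\ell$ belongs to $L_1$ at each of its points, as $\ell_\nu=\nu\ell$. This proves (1).

By Lemma \ref{doubling}, no geodesic has a conjugate point before $\ell/2$. A geodesic of index zero belongs to $\Delta_0$ and so is minimal, while $\gamma$ is not minimal beyond $\ell/2$. This proves (3) and the first part of (2). The second part is Lemma \ref{doubling} again.
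\end{proof}

We call $\Hor$ the \emph{horizontal} and $\Ver=\Hor^\perp$ the \emph{vertical} distribution.

\section{The Blaschke Quotient}\label{base}

Let $\gamma$ be a horizontal unit speed geodesic. Let $\Jac$ be the space of its normal Jacobi fields, with the symplectic form $\omega(J,Y)=\langle J',Y\rangle-\langle J,Y'\rangle$. Let $\Per\subset\Jac$ consist of the fields which come from variations through horizontal geodesics. These are $\ell$-periodic, and
\[
\dim\Per=2(d-1)+k,\qquad\dim\Per^\omega=k,
\]
where $\Per^\omega$ is the symplectic complement. The space $\mathcal K=\{J\in\Per:J(0)=0\}$ is the tangent space of $L_1(\gamma(0))$. It has dimension $d-1$ and contains all Jacobi fields vanishing at $0$ and $\ell$.

\begin{prop}[Integrability]\label{integrable}
We have $\Per^\omega\subset\Per$, and $\Ver$ is tangent to a Riemannian foliation.
\end{prop}

\begin{proof}
For $|z|=1$, let $I_z$ be the Hermitian index form on complex normal fields along $\gamma|_{[0,\ell]}$ with $V(\ell)=zV(0)$. By Bott's iteration formula \cite{Bo}, the average of $\ind I_z$ over the circle is the mean index of the iterates of $\gamma$. By Theorem \ref{closed} this is $\mu$.

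Let $W$ be an $m$-dimensional complex space of fields vanishing at both ends on which the index form is negative definite. Every $I_z$ is nonpositive on $W\oplus\mathcal K_{\mathbb C}$. For $z\ne1$ this space meets the kernel of $I_z$ trivially, because its Jacobi fields lie in $\mathcal K_{\mathbb C}$ and are periodic. Hence $\ind I_z\ge\mu$ for all $z\ne1$, and equality holds almost everywhere.

Let $2\rho$ be the rank of $\omega$ on $\Per$. The Hermitian form $\operatorname{Im}\langle J',J\rangle$ on $\Per_{\mathbb C}$ does not depend on $t$ and has signature $(\rho,\rho)$. Choose a $\rho$-dimensional subspace $U$ on which it is negative definite. For periodic $V$ and $z=e^{is\ell}$,
\[
I_z(e^{ist}V)=I_1(V)+2s\int_0^\ell\operatorname{Im}\langle V',V\rangle\,dt+O(s^2).
\]
Since $U$ lies in the kernel of $I_1$, this is negative definite on $W\oplus U$ for small $s>0$. So $m+\rho\le\mu$, i.e., $\rho\le d-1$. The radical $\Per\cap\Per^\omega$ therefore has dimension at least $k$, and $\Per^\omega\subset\Per$.

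This says that $\Hor\subset TX\cong T^*X$ is coisotropic away from the zero section. Now $\Hor$ is the common zero set of the functions $\langle Y,\cdot\rangle$ with $Y$ vertical, and the Poisson bracket of two of these is $\pm\langle[Y,\tilde Y],\cdot\rangle$. So $\Ver$ is involutive. The foliation is Riemannian because geodesics which start orthogonal to the leaves remain so.
\end{proof}

The space $\Per^\omega$ is spanned by the Hamiltonian fields of the functions $\langle Y,\cdot\rangle$. Its elements are the \emph{holonomy fields} of the foliation along $\gamma$. At every time, evaluation maps $\Per^\omega$ isomorphically onto $\Ver$.

\begin{lem}[Transversality]\label{transversal}
If $0<t<\ell$ and $J\in\mathcal K$ is vertical at $t$, then $J(t)=0$.
\end{lem}

\begin{proof}
The space $\mathcal K\oplus\Per^\omega$ is Lagrangian and consists of periodic fields. Its focal multiplicity at $t$ is the dimension of $\{J\in\mathcal K:J(t)\in\Ver\}$. The numbers of focal points of two Lagrangian subspaces of $\Jac$ on any interval differ by at most $n-1$ (see \cite{Ly}). Comparing with the conjugate points of $\gamma(0)$ on long intervals, we find exactly $\mu$ focal points in $(0,\ell]$. These are accounted for by the $m$-dimensional space of fields in $\mathcal K$ vanishing at $\ell/2$, and by $\mathcal K$ itself at $\ell$.
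\end{proof}

The Blaschke theorem states that a closed connected Riemannian manifold whose injectivity radius equals its diameter is a compact rank one symmetric space (\cite{OA}, and \cite[Appendices D and E]{Be} for the spherical case).

\begin{thm}[Submersion]\label{submersion}
For a suitable symmetric metric on $P$ there is a Riemannian submersion $\pi:X\to P$ with horizontal distribution $\Hor$ and contractible fibers.
\end{thm}

\begin{proof}
For $x\in X$, let $B_x$ be the image under $\exp_x$ of the closed ball of radius $\ell/2$ in $\Hor_x$. The open ball is embedded. The boundary sphere is mapped to $N_1(x)$ with constant rank, and the fibers are the spheres $\Delta_1(x,q)$. So its image is a closed submanifold $R\subset N_1(x)$ of dimension $d-1-m$. Near $R$, the set $B_x$ is the exponential image of a small disc bundle in the normal bundle of $N_1(x)$, restricted to $R$.

Thus $B_x$ is a closed $d$-dimensional submanifold depending smoothly on $x$, as in the construction of Allamigeon and Warner \cite[Chapter 5]{Be}. It is simply connected, since $R$ is either a point or the base of a fibration of a simply connected sphere with connected fibers. By Lemma \ref{transversal} it is transversal to $\Ver$. Along $R$ we use here that the normal space of $N_1(x)$ is horizontal.

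Give $B_x$ the transverse metric, in which the length of a vector is that of its horizontal part. The horizontal geodesics from $x$ are geodesics of this metric. So the injectivity radius of $B_x$ at $x$ is $\ell/2$, and every point of $B_x$ is within $\ell/2$ of $x$.

The manifold $\{(x,y):y\in B_x\}$ is a bundle over $X$ with compact fibers. Pull back the vertical foliation by $(x,y)\mapsto y$. The resulting foliation is complementary to the fibers, so it is a flat connection, and its parallel transport is isometric. Since $X$ is simply connected, we obtain isometries $\sigma_x:B_x\to B$ onto one fixed fiber $B$. The map $\pi(x)=\sigma_x(x)$ is locally the projection along the vertical leaves. So it is a Riemannian submersion, and a fiber bundle as $X$ is complete. In particular it is onto. Hence the injectivity radius and the diameter of $B$ are both $\ell/2$.

By the Blaschke theorem $B$ is symmetric. Its dimension is $d$ and its first conjugate multiplicity is $m$, so $B=P$. The restriction of $\pi$ to $B_x$ is a local isometry, hence a diffeomorphism, and so $\pi$ has a section. It therefore induces a surjection $H_*(X;\Z)\to H_*(P;\Z)$ between isomorphic finitely generated groups. Thus $\pi$ is a homotopy equivalence, and its fibers are contractible.
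\end{proof}

\section{Holonomy}\label{hol}

Let $\gamma$ be a horizontal geodesic from $x$ to $q$ of length $t_0=j\ell/2$, where $j\in\{1,2\}$. All geodesics in $\Delta_j(x,q)$ are horizontal, so $\Ver_q$ is tangent to $N_j(x)$. Given $\eta\in\Ver_q$, choose a curve $q(s)$ in $N_j(x)$ with $q'(0)=\eta$, and vary $\gamma$ within $\Delta_j(x,q(s))$. We obtain $J\in\Jac$ with $J(0)=0$ and $J(t_0)=\eta$. Let $Y$ be the holonomy field with $Y(t_0)=\eta$, and put
\[
Q_\gamma(\eta)=\omega(J,Y).
\]
The boundary values determine $J$ up to an element of $\mathcal K$, so this quadratic form is well defined.

\begin{lem}[Affine Dependence]\label{affine}
As $\gamma$ ranges over $\Delta_j(x,q)$, the form $Q_\gamma$ is an affine function of the terminal direction $\theta=\gamma'(t_0)$.
\end{lem}

\begin{proof}
The length $u(s)=u_j(x,q(s))$ is the same for all choices of $\gamma$. By the second variation formula, $u''(0)=\langle J'(t_0),\eta\rangle+\langle\theta,\nabla_sq'\rangle$. Moreover $\langle Y'(t_0),\eta\rangle=-\langle\theta,\mathrm{II}(\eta,\eta)\rangle$, where $\mathrm{II}$ is the second fundamental form of the fiber of $\pi$. Hence
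\begin{equation}\label{second}
Q_\gamma(\eta)=u''(0)+\langle\theta,\mathrm{II}(\eta,\eta)-\nabla_sq'\rangle .\qedhere
\end{equation}
\end{proof}

\begin{prop}[Invariant Metric]\label{metric}
For $j=2$, the form $Q_\gamma$ on $\Ver_x$ does not depend on $\gamma\in L_1(x)$. It defines a Riemannian metric $Q$ on the fibers of $\pi$, which is preserved by horizontal transport and by the deck group.
\end{prop}

\begin{proof}
The linearized Poincar\'e map $(TJ)(t)=J(t+\ell)$ is symplectic and fixes $\Per$ pointwise. So $T-1$ induces a map $\Jac/\Per\to\Per^\omega$, and $(T-1)^2=0$. With $J$ and $Y$ as above, $(T-1)J$ is a holonomy field with value $\eta$ at $0$, hence equal to $Y$. So the induced map is onto, and thus bijective, and
\[
Q_\gamma(\eta)=\omega\big((T-1)^{-1}Y,\,Y\big).
\]
The bilinear form $\omega((T-1)^{-1}\cdot,\cdot)$ on $\Per^\omega$ is symmetric and nondegenerate. It makes no reference to a base point on $\gamma$. It is also unchanged when $\gamma$ is reversed, since then both $\omega$ and $T-1$ change sign.

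By Lemma \ref{affine}, $Q_\gamma$ is both affine and even in $\theta$, hence constant. By \eqref{second} it equals $u''(0)$. This is nonnegative, because $u_2(x,x)=\ell=\ell_2(x)/2$ is the minimum of $u_2(x,\cdot)$ on $N_2(x)$. Being nondegenerate, $Q$ is positive definite. Holonomy fields have constant $Q$-length, so the Lie derivative of $Q$ along every basic horizontal field vanishes. Invariance under the deck group is clear.
\end{proof}

Fix a fiber $F$. By Proposition \ref{metric}, $\Hor$ comes from a principal connection whose structure group is the Lie group $\mathrm{Isom}(F,Q)$. Its holonomy group is connected, as $P$ is simply connected. The second half of the following proof is an argument of Farb and Weinberger \cite{FW}.

\begin{lem}[Commutativity]\label{abelian}
The holonomy group is abelian.
\end{lem}

\begin{proof}
Since $M$ is closed, $Q$ is uniformly equivalent to the induced metric on the fibers, and the integrability tensor of $\Hor$ is bounded. By the Ambrose--Singer theorem, the holonomy algebra consists of Killing fields of $(F,Q)$ of bounded length. The supremum norm is invariant under the adjoint action, so this is a compact Lie algebra. If it is not abelian, it contains $\mathfrak{su}(2)$. Then a circle acts nontrivially on $F$ with orbits of uniformly bounded diameter.

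The group $\mathrm{Isom}(F,Q)$ acts cocompactly. Indeed, a deck transformation takes any point of $F$ into a fixed compact subset of $X$, and horizontal transport along a path of length at most $\ell/2$ brings it back to $F$. So the contractible manifold $F$ is uniformly contractible. Triangulate $F/S^1$ by simplices of bounded size. By induction over the skeleta, there is a continuous map $F/S^1\to F$ which sends each orbit to a point at uniformly bounded distance from it. The composition $F\to F/S^1\to F$ is at bounded distance from the identity, hence properly homotopic to it. This is impossible, because $H^k_c(F)\ne0$ and $\dim F/S^1<k$.
\end{proof}

\begin{lem}[Lunes]\label{lunes}
A smooth function $f$ on the unit two-sphere whose integral over every lune vanishes is zero.
\end{lem}

\begin{proof}
Let $c$ be a great circle. Differentiating with respect to the angle of the lune gives
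\[
\Phi(s)=\int_s^{s+\pi}f(c(t))\sin(t-s)\,dt=0 .
\]
Since $\Phi''+\Phi=f(c(s))+f(c(s+\pi))$, the function $f$ is odd. Its integrals over all hemispheres vanish. By the Funk--Hecke formula, integration over hemispheres multiplies spherical harmonics of degree $l$ by $2\pi\int_0^1P_l$, where $P_l$ is the Legendre polynomial. This number is nonzero for odd $l$.
\end{proof}

\begin{thm}[Flatness]\label{flat}
The holonomy group is trivial. Thus $X=P\times F$ with a metric $g_P+g_b$, where $g_b$, $b\in P$, is a family of metrics on $F$.
\end{thm}

\begin{proof}
By Lemma \ref{abelian}, the curvature is a two-form $\beta$ on $P$ with values in the holonomy algebra. Let $v$ be a unit tangent vector of $P$, and $w\perp v$ an eigenvector of its Jacobi operator. Then $v$ and $w$ are tangent to a totally geodesic isometric immersion of a round two-sphere.

If $w$ belongs to the largest eigenvalue, the meridians between any two antipodal points of this sphere map to minimal geodesics of length $\ell/2$. The minimal geodesics between two such points of $P$ form an $m$-sphere. By Theorem \ref{closed}(2), their horizontal lifts starting at a given point $x$ form a critical manifold $\Delta_1(x,q)$, and so have a common endpoint. If $w$ belongs to the other eigenvalue, the image is an $\RP^2$ and the meridians map to closed geodesics of length $\ell$. Their horizontal lifts are closed.

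In either case the holonomy around every lune is trivial. It is given by the exponential of the integral of $\beta$, which therefore vanishes by continuity in the angle of the lune. By Lemma \ref{lunes}, $\beta(v,w)=0$. The eigenvectors span $v^\perp$, so $\beta=0$.
\end{proof}

\section{The Splitting}\label{split}

It remains to determine how $g_b$ depends on $b$. Fix $y\in F$ and let $G(b)=g_b^{-1}$ be the dual metric at $y$. Along a horizontal geodesic $\gamma$ in $P\times\{y\}$, the index form of a vertical field $w(t)\in T_yF$ is $\int g_{\gamma(t)}(\dot w,\dot w)\,dt$, and there are no mixed terms with horizontal fields. So the vertical Jacobi fields solve $\dot w=G(\gamma(t))\,\xi$ with $\xi\in T_y^*F$ constant, and the holonomy fields are the constant ones. It follows that
\begin{equation}\label{integral}
Q_\gamma=\Big(\int_\gamma G\,dt\Big)^{-1}.
\end{equation}
By Proposition \ref{metric}, $G$ has the same integral over all closed geodesics of $P$. Recall Funk's theorem that an even function on $\Sph^2$ is determined by its integrals over great circles (see \cite{He}).

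\begin{proof}[Proof of Theorem \ref{C}]
Scale so that $P$ is the unit sphere. By Funk's theorem, applied on every great two-sphere, the even part of $G$ is constant. Let $h$ be the corresponding metric, and use it to write $G(b)=\mathrm{Id}+C(b)$ with $C$ odd. For a unit vector $v\perp b$ put
\[
A(b,v)=\int_0^\pi C(b\cos t+v\sin t)\,dt,
\]
which is odd in $v$. By \eqref{integral} and Lemma \ref{affine} with $j=1$, the endomorphism
\[
(\pi+A)^{-1}=\pi\,(\pi^2-A^2)^{-1}-A\,(\pi^2-A^2)^{-1}
\]
is affine in $v$. From the even part we see that $A(b,v)^2$ is independent of $v$. From the odd part we then see that $A(b,v)$ is linear in $v$.

So $A$ is a matrix valued one-form on $\Sph^d$. Differentiating along a great circle gives $(\nabla_vA)(v)=-2C(b)$. Hence each entry of $A$ is dual to a conformal vector field. The divergence of such a field on $\Sph^d$, $d\ge2$, is a linear function. So $C$ is linear and $A(b,v)=2C(v)$. Any two unit vectors are orthogonal to a common $b$, so $C(v)^2$ is independent of the unit vector $v$.
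\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $P$ is not a sphere, each of its geodesics lies in a totally geodesic $\RP^2$. By Funk's theorem $G$ is constant there, and so $G$ is constant on $P$.

If $P$ is a sphere, consider $c=C(b)^2$ at a point of $F$. It commutes with every $C(b)$. For an orthonormal basis $b_0,\dots,b_d$, the operators $c^{-1/2}C(b_i)$ are anticommuting symmetric involutions on the image of $c$. As $k<\kappa(d)$, this image is zero. So $C=0$.

In both cases $X$ is a Riemannian product $P\times F$. The factor $F$ is pointwise taut and contractible. So every geodesic between generic points of $F$ has index zero, and $F$ has no conjugate points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may replace $M$ by the finite cover. By Theorem \ref{flat}, $X=\tilde P\times F$ with a metric $g_{\tilde P}+g_b$. The deck group preserves both foliations, so it acts factorwise. Since $\tilde P$ is compact, the subgroup $\Z^k$ acts properly, hence freely, and cocompactly on $F$. Thus $F/\Z^k$ is a homotopy torus.

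If $P$ is simply connected, the metric is a product by Theorem \ref{A}. If $P=\RP^d$, let $\iota$ be the deck transformation of order two. By Smith theory it has a fixed point in $F$. It commutes with $\Z^k$, so it acts on $F/\Z^k$ with a fixed point and trivially on the fundamental group. A periodic map of a closed aspherical manifold with these properties is the identity \cite{CR}, and so $\iota$ acts trivially on $F$. Hence it acts freely on $\Sph^d$, i.e., as the antipodal map. Therefore $g_{-b}=g_b$, and $C=0$ in Theorem \ref{C}.

In all cases $F/\Z^k$ has no conjugate points. Multiply it by a flat torus to make the dimension at least five. Then a finite cover is diffeomorphic to a torus \cite[Chapter 15A]{Wa}, and it is flat by \cite{BI}. So $X=\tilde P\times\R^k$.
\end{proof}

We close with the examples mentioned in the introduction.

\begin{example}\label{examples}
(1) The mapping torus of an irrational rotation of the round $\Sph^2$ is diffeomorphic to $\Sph^2\times\Sph^1$. It is covered by $\Sph^2\times\R$, and so it is pointwise taut. It is not homogeneous, as only two of the lines $\{b\}\times\R$ close up. In particular it is not globally symmetric.

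(2) Consider $\R\times\Sph^d$ with the complete metric $dr^2+\cosh^2r\,g_{\Sph^d}$. Every geodesic lies in a totally geodesic surface $\R\times\Sph^1$, which is covered by the hyperbolic plane. So the geodesics between two generic points correspond bijectively to the geodesics between their projections to $\Sph^d$. Along a nonradial geodesic with angular coordinate $\phi$, the Jacobi fields normal to this surface are spanned by the fields $\cosh r\,\sin(\phi-\phi_0)$ times parallel fields. Hence the correspondence preserves indices, and the manifold is pointwise taut. It is homotopy equivalent to $\Sph^d$ but is not a Riemannian product.
\end{example}

\end{document}
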